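\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\def\cE{\mathcal E}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1}.}

\begin{document}
\title{\textbf{Reversed barriers, Skorokhod embedding\\ and the maximum overhang of a stack of blocks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D(n)$ be the largest overhang that $n$ identical frictionless blocks can achieve at the edge of a table. Known results place $D(n)/n^{1/3}$ asymptotically between $0.57$ and about $4.5$, and the best stacks found numerically give $1.02$. We prove that it lies between $1.2249$ and $1.3104$, so those stacks are not asymptotically optimal. For the upper bound we regard a stack as a Skorokhod embedding and test it, backwards in time, against a reversed barrier fitted to it. The exact constant remains open.
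\end{abstract}
\noindent\textbf{MSC2010:} 60G40, 35R35, 70C20, 49K20.

\medskip
\noindent\textbf{Key words:} overhang, Skorokhod embedding, reversed barriers, time reversal, free-boundary problems.

\section{Introduction}

The overhang problem asks how far $n$ identical blocks of unit length, held together by gravity alone, can extend beyond the edge of a table. With one block per layer the answer is about $\frac12\log n$. Counterweights do better (see \cite{Hall}). Paterson and Zwick \cite{PZ} constructed stacks with overhang about $0.57\,n^{1/3}$, and gave numerical evidence that brick walls shaped like an oil lamp reach $1.02\,n^{1/3}$. Paterson, Peres, Thorup, Winkler and Zwick \cite{PPTWZ} proved the upper bound $6n^{1/3}$. They remarked that $6$ can be lowered to about $4.5$ for large $n$, that going below $3$ would probably need new ideas, and they posed the problem of finding the true constant. We know of no later improvement on either side.

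In this work we confine the constant to the interval $[1.2249,\,1.3104]$, whose endpoints differ by $7\%$. This settles, in the negative, the question of whether the oil lamp value is optimal. We stop short of a complete solution: we do not identify the constant, and we do not prove that $D(n)/n^{1/3}$ converges.

A stack transports the reaction of the table to the weights of the blocks by local, mean preserving moves. This observation is due to \cite{PPTWZ}. In probabilistic terms a stack is thus a Skorokhod embedding of the distribution of its blocks, of the kind constructed by Chacon and Walsh \cite{CW}. Our upper bound has a parallel in the analysis of Rost's embedding \cite{Rost} by De Angelis \cite{DeA}, which builds on McConnell \cite{McC}. There the embedding is studied in reversed time. The gap between the value and the gain of an optimal stopping problem is a cumulative occupation density. It vanishes on a set whose time reversal is Rost's barrier, and its time derivative, which tends to zero at the free boundary, gives the density of the particles still in motion.

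Our picture resembles that of \cite{DeA}. We read the stack from the top down and take its cumulative occupation density as an obstacle. We then construct a family of functions which touch the obstacle along a monotone free boundary and whose time derivative vanishes there (Lemma \ref{lem:barrier}). When the stack is tested against this family, the upper bound reduces to the concavity of the logarithm.

Two further ingredients come from \cite{PPTWZ}: the comparison with extreme moves, and the use of a quadratic functional (called there the spread) together with the Cauchy--Schwarz inequality. It is also noted there that limiting the number of forces under a block improves the constants. A related problem on graphs is studied in \cite{FPR}. Testing against a family of extremals is a classical device of the calculus of variations. The new points are the fitted barrier, the sharp efficiency $4/27$ of a block, and the construction. Our stacks consist of walls with gaps of length $1/3$ between neighbouring blocks, separated by sparse columns on which the load waits at little cost.

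Section \ref{sec:sett} states the results. Section \ref{sec:emb} derives a limiting inequality for large stacks, and Section \ref{sec:up} deduces the upper bound from it. Section \ref{sec:low} contains the construction. Two technical proofs are in the appendix.

\section{Setting and main results}\label{sec:sett}

We use the model of \cite{PZ,PPTWZ}. A \emph{block} is a rectangle of unit length, height and weight, with horizontal base. Its \emph{span} is its projection on the horizontal axis. The table occupies $(-\infty,0]\times(-\infty,0]$. A \emph{stack} is a finite set of blocks with disjoint interiors, lying above the level of the table. It is \emph{balanced} if there are vertical compressive forces, acting at points of contact, which cancel the weight and the moment of every block. Its \emph{overhang} is the right endpoint of the rightmost span. We let $D(n)$ be the supremum of the overhangs of balanced stacks of $n$ blocks. This is nondecreasing in $n$, since spare blocks can lie on the table.

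\begin{theorem}\label{thm:up}
It holds
\[
\limsup_{n\to\infty}\frac{D(n)}{n^{1/3}}\le\Big(\frac94\Big)^{1/3}=1.3103\ldots
\]
\end{theorem}

\begin{theorem}\label{thm:low}
With $\mathrm B$ denoting Euler's Beta function, it holds
\[
\liminf_{n\to\infty}\frac{D(n)}{n^{1/3}}\ge\frac{\mathrm B(\frac16,\frac13)}{9}\Big(\frac94\Big)^{1/3}=1.2249\ldots
\]
\end{theorem}

Throughout the paper $c:=4/27$. A prime denotes the derivative in space, and integrals without a differential are taken in space over $\RR$. The \emph{potential} of a finite measure $\mu$ is the convex function $U^\mu(x):=\int(y-x)^+\mu(dy)$, so that $(U^\mu)''=\mu$. To \emph{sweep} an open interval means to move its mass to its endpoints, preserving total mass and first moment. This replaces the potential by its chord on that interval.

\section{Stacks as embeddings in reversed time}\label{sec:emb}

Fix a balanced stack of $n$ blocks with overhang $D$, and put $N:=(16n/3)^{1/3}$. Number the blocks from the bottom up. Let $I_k$ be the span of block $k$, and let $e^0_k$ put mass $\frac12$ at each endpoint of $I_k$. Let $\mu^0_k$ be the measure formed by the forces which the table and the first $k$ blocks exert on the remaining ones. Then $\mu^0_0$ has mass $n$ and is supported in $(-\infty,0]$, and $\mu^0_n=0$. By balance, $\mu^0_k+e^0_k-\mu^0_{k-1}$ is supported in $I_k$ and has zero mass and moment.

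We replace this sequence by a monotone one. The density $(x+\frac34N)^2/(12c)$ on $[-\frac34N,\frac14N]$ has mass $n$ and mean $0$. Let $\mu_0$ be obtained from it by sweeping every interval $(i,i+1)$, $i\in\mathbb Z$. To obtain $\mu_k$ from $\mu_{k-1}$, sweep the interior of $I_k$ and then remove mass $\frac12$ from each endpoint, or all the mass there if less is available. Let $e_k\le e^0_k$ be the measure removed. We call move $k$ \emph{paid} if $e_k=e_k^0$. Finally set
\[
\Phi_k:=U^{\mu_k+e_1+\dots+e_k},\qquad \Phi^0_k:=U^{\mu^0_k+e^0_1+\dots+e^0_k}.
\]

\begin{lemma}\label{lem:dom}
For all $k$ it holds $\Phi_k\ge\Phi^0_k$.
\end{lemma}
\begin{proof}
We have $\Phi^0_0(x)\le n(-x)^+\le\Phi_0(x)$. At step $k$ neither function changes outside the interior of $I_k$. In that interior $(\Phi^0_k-\Phi_k)''=\mu^0_k+\sum_{j\le k}(e^0_j-e_j)\ge0$. By induction $\Phi_k^0-\Phi_k$ is nonpositive at the endpoints of $I_k$, hence on $I_k$.
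\end{proof}

The increment $\phi_k:=\Phi_k-\Phi_{k-1}$ vanishes outside $I_k$, and on $I_k$ it is nonnegative, concave and piecewise linear. Its slopes at the endpoints are, up to sign, the masses swept there. Hence $\phi_k\le n$ always, and $\phi_k\le\frac12$ if move $k$ is unpaid. Reversing time, we set
\[
W_k:=\Phi_n-\Phi_k,\qquad \nu_k:=\mu_n+\sum_{j>k}e_j,\qquad T:=W_0,\qquad \nu:=\nu_0 .
\]
Then $0=W_n\le\dots\le W_0$. Each $W_k$ has compact support, is Lipschitz with constant $n$, and satisfies $W_k''=\nu_k-\mu_k$.

\begin{lemma}\label{lem:id}
Let $Z\ge0$ be Lipschitz, or $Z\equiv+\infty$. Put $V_k:=W_k\wedge Z$ and $g_k:=V_{k-1}-V_k$. Then
\begin{equation}\label{eq:id}
\sum_{k=1}^n\Big(\frac12\int (g_k')^2+\int V_{k-1}\,de_k\Big)=\frac12\int (V_0')^2+\int V_0\,d\nu .
\end{equation}
\end{lemma}
\begin{proof}
The function $g_k\ge0$ vanishes outside the interior of $I_k$, so $\int g_k\,d\mu_k=0$. Also $V_k=W_k$ on $\{g_k>0\}$. Thus $\int g_k'V_k'=\int g_k'W_k'=-\int g_k\,d\nu_k$, and
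\[
\frac12\int (V_{k-1}')^2-\frac12\int (V_k')^2=\frac12\int (g_k')^2-\int g_k\,d\nu_k .
\]
Add the identity $\int V_{k-1}d\nu_{k-1}-\int V_kd\nu_k=\int g_kd\nu_k+\int V_{k-1}de_k$ and sum over $k$.
\end{proof}

As a first application we show that the tip of the stack survives in the scaling limit.

\begin{lemma}\label{lem:tip}
For $1\le r\le D-\frac14N-1$ it holds $5^{-12}r^4\le T(D-r)\le nr$. In particular $D=O(N)$.
\end{lemma}
\begin{proof}
Put $f(r):=\Phi_n(D-r)$. This increasing function equals $T(D-r)$ in the stated range, and the upper bound is clear. Lemma \ref{lem:dom} gives $f(r)\ge\sum_kU^{e_k^0}(D-r)$. Hence $f(1)\ge\frac12$, and for $r\ge1$ at most $f(5r)/r$ spans meet $(D-3r,D-r)$.

Let $3\le3r\le D-\frac14N-1$, and let $Z\le T$ be the symmetric tent of height $f(r)$ on this interval. The right-hand side of \eqref{eq:id} equals
\[
\frac{f(r)^2}{r}+\frac{f(r)}{r}\big(f(3r)-2f(2r)+f(r)\big)\le\frac{2f(r)f(5r)}{r}.
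\]
Moreover $\sum_k\int g_k=rf(r)$ and $(\int g_k)^2\le\frac1{12}\int(g_k')^2$. The Cauchy--Schwarz inequality now yields $f(5r)^2\ge3r^4f(r)$. By induction $f(r)\ge5^{-8}r^4$ when $r$ is a power of $5$ in the stated range, and the claim follows by monotonicity.
\end{proof}

From now on, until the end of Section \ref{sec:up}, we use the coordinate $s:=\frac34-x/N$. We multiply masses by $c/N^3$ and potentials by $c/N^4$. The measure $\mu_0$ then converges to the density
\[
u_*(s):=\tfrac1{12}(\tfrac32-s)^2\,\one_{(1/2,\,3/2)}(s),
\]
and an overhang $(9n/4)^{1/3}=\frac34N$ corresponds to $s=0$.

\begin{definition}\label{def:feas}
A \emph{test system} consists of a function $q$ and a nonincreasing family $(Z^\theta)_{0<\theta\le\theta_0}$ with the following properties. The function $q\ge0$ is bounded, Lipschitz, and zero for large $s$. For $\theta<1$ we have $Z^\theta\equiv+\infty$. For $\theta\ge1$ the $Z^\theta$ are nonnegative, uniformly Lipschitz and supported in a common compact set. We put
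\[
\Theta(s,W):=\mathrm{Leb}\{\theta:Z^\theta(s)>W\},\qquad P(s,W):=q(s)+\int_0^{\theta_0}W\wedge Z^\theta(s)\,d\theta .
\]
Let $u\ge0$ be bounded with compact support. Let $T\ge0$ be bounded, Lipschitz and zero on a left half-line, with $\nu:=T''+u\ge0$. The pair $(T,u)$ is \emph{feasible} if every test system satisfies
\begin{equation}\label{eq:feas}
\iint_{0<W<T(s)}2\sqrt{\Theta P}\,ds\,dW\le\int_0^{\theta_0}F(Z^\theta)\,d\theta+\int q\,d\nu,
\end{equation}
where $F(Z):=\frac12\int\big((Z\wedge T)'\big)^2+\int (Z\wedge T)\,d\nu$.
\end{definition}

Such a $T$ is bounded and convex for large $s$. So $T'$ is integrable and tends to zero, and integrations by parts produce no terms at infinity.

\begin{prop}\label{prop:lim}
Suppose that a sequence of balanced stacks has $n\to\infty$ and $D/N\to\frac34-s_0$ with $s_0<0$. Then there is a feasible pair $(T,u_*)$ with $\inf\{T>0\}=s_0$.
\end{prop}
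\begin{proof}
\step1 Here we find the limit. The rescaled functions $\Phi_0$ and $\Phi_n$ are convex, uniformly Lipschitz, and zero for $s\le s_0-o(1)$. Their difference $T_n$ is nonincreasing for $s\ge\frac32+o(1)$, hence uniformly bounded. Along a subsequence $T_n\to T$ locally uniformly and $T_n'\to T'$ a.e. The corresponding measures $\nu$ converge vaguely to $T''+u_*$. Lemma \ref{lem:tip} gives $\inf\{T>0\}=s_0$.

Fix a test system. For $\theta\ge1$ the right-hand side of \eqref{eq:id} with $Z=Z^\theta$ converges boundedly to $F(Z^\theta)$. For $\theta<1$ it equals $-\frac12\int(T_n')^2+\int T_nd\mu_0$, whose upper limit is at most $F(+\infty)$ by Fatou's lemma.

\step2 Here we estimate a single move. The sets $Q_k:=\{W_k(s)\le W<W_{k-1}(s)\}$ partition $\{0\le W<T_n\}$ and have diameter $O(1/N)$. Those of the unpaid moves have total area $O(N^{-2})$. Let $m_k$ be the number of atoms swept by move $k$, that is, the number of kinks of $\phi_k$ inside $I_k$.

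For a function $\phi$ on $[0,1]$ which vanishes at the endpoints we have $\int\phi=\int(\frac12-x)\phi'$. Suppose $\phi'$ is constant on $m+1$ intervals of lengths $h_i$. Projecting $\frac12-x$ on such step functions gives
\[
\Big(\int\phi\Big)^2\le\frac{1-\sum h_i^3}{12}\int(\phi')^2\le\frac{1-(m+1)^{-2}}{12}\int(\phi')^2\le c\,\frac{10+m}{12}\cdot\frac12\int(\phi')^2 .
\]
The last step replaces a concave function of $m$ by its tangent at $m=2$. In the rescaled variables a block has mass $\varkappa:=c/N^3$, and with $E_k:=\frac12\int(\phi_k')^2$ we obtain $|Q_k|^2\le\varkappa E_k(10+m_k)/12$. Let $s_k$ be the centre of $I_k$, and put
\[
P_k:=P(s_k,W_k(s_k)),\qquad \Theta_k:=\mathrm{Leb}\{\theta:Z^\theta\ge W_{k-1}\text{ on }I_k\}.
\]
Then
\begin{equation}\label{eq:amgm}
2\sqrt{\Theta_kP_k}\,|Q_k|\le\Theta_kE_k+\varkappa P_k+\tfrac1{12}\varkappa P_k(m_k-2).
\end{equation}

\step3 Here we count atoms. Let $p_j\le2$ be the number of points which are atoms of $\mu_j$ but not of $\mu_{j-1}$. An unpaid move leaves one endpoint empty, and a move which sweeps nothing creates no atom. Hence $p_j\le m_j$ if move $j$ is unpaid.

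Apart from the $O(N)$ initial atoms, each atom swept by a move $k$ can be assigned to the move $j<k$ which last created it. At most $p_j$ sweeps are assigned to $j$. In this situation $I_j$ meets $I_k$ and $W_k\le W_j$. Since $P$ is nondecreasing in $W$, and bounded and uniformly continuous for bounded $W$, we get $P_k\le P_j+o(1)$ uniformly. Thus $\sum_kP_km_k\le\sum_jP_jp_j+o(n)$, and therefore
\[
\varkappa\sum_{k\text{ paid}}P_k(m_k-2)\le o(1).
\]

\step4 If $Z^\theta\ge W_{k-1}$ on $I_k$, then $g_k=\phi_k$ in \eqref{eq:id}. Integrate \eqref{eq:id} over $\theta$ and use that $\sum_ke_k$ is bounded by the measure $\nu$ of the stack. By Step 1,
\[
\limsup\Big(\sum_k\Theta_kE_k+\varkappa\sum_{k\text{ paid}}P_k\Big)\le\int_0^{\theta_0}F(Z^\theta)\,d\theta+\int q\,d\nu .
\]
Along a further subsequence, almost every $(s,W)$ with $0<W<T(s)$ eventually lies in the set $Q_k$ of a paid move. For these indices $P_k\to P(s,W)$ and $\liminf\Theta_k\ge\Theta(s,W)$. Summing \eqref{eq:amgm} over the paid moves and applying Step 3 and Fatou's lemma, we obtain \eqref{eq:feas}.
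\end{proof}

\section{The reversed barrier and the upper bound}\label{sec:up}

The time $t$ in this section runs from the top of the stack downwards. Given a positive function $\ell(t)$, we put $\beta(t):=t-\ell(t)$ and $\xi:=t-s$. On the \emph{window} $\beta(t)<s<t$ we define
\begin{equation}\label{eq:uw}
u_t(s):=\frac{\xi^2}{12},\qquad w_t(s):=\frac{\xi^3}{36}\Big(1-\frac{\xi}{\ell(t)}\Big),\qquad \rho_t:=\frac{w_t}{u_t}.
\end{equation}
All three functions are zero outside the window. One may think of $u_t$ as the load, $\rho_t$ as the density of blocks and $w_t$ as the increment of the potential. In the sense of distributions,
\begin{equation}\label{eq:w2}
w_t''=\Big(\frac\xi6-\frac{\xi^2}{3\ell}\Big)\one_{(\beta,t)}+\frac{\ell^2}{36}\,\delta_{\beta}.
\end{equation}
We write $\bar u_t,\bar w_t,\bar\rho_t$ for the special choice $\ell(t)=2t/3$. Then $\bar u_{3/2}=u_*$, and \eqref{eq:w2} gives $\partial_t\bar u_t=\bar\rho_t-\bar w_t''$.

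We first extend a feasible pair below the table.

\begin{lemma}\label{lem:ext}
Let $(T,u_*)$ be feasible, and put $Y_t:=T+\int_{3/2}^t\bar w_r\,dr$. Then $(Y_t,\bar u_t)$ is feasible for every $t\ge\frac32$. Moreover $Y_\infty$ is finite and convex on $\RR$.
\end{lemma}
\begin{proof}
We have $Y_t''=\nu_t-\bar u_t$ with $\nu_t:=\nu+\int_{3/2}^t\bar\rho_r\,dr\ge0$. The windows eventually leave every compact set, which gives the last claim.

Let $F_t$ be the functional $F$ of the pair $(Y_t,\bar u_t)$. Put $V_t:=Y_t\wedge Z$ and $g:=V_{t+h}-V_t$. As in Lemma \ref{lem:id}, $\int g'V_t'=\int g\,\bar u_t-\int g\,d\nu_t$, so
\[
F_{t+h}(Z)-F_t(Z)\ge\int g\,\bar u_t+\int V_t\,d(\nu_{t+h}-\nu_t).
\]
Summing over partitions whose mesh tends to zero, we find
\[
F_t(Z)-F_{3/2}(Z)\ge\int_{3/2}^t\!\int\big(\bar u_r\bar w_r\one_{\{Y_r<Z\}}+V_r\,\bar\rho_r\big)\,ds\,dr .
\]
Take $Z=Z^\theta$, integrate over $\theta$ and add $\int q\,d(\nu_t-\nu)$. The integrand becomes $\Theta\bar u_r\bar w_r+P\bar w_r/\bar u_r\ge2\sqrt{\Theta P}\,\bar w_r$, with $\Theta$ and $P$ evaluated at $(s,Y_r(s))$. The integral of the last expression is the part of the left-hand side of \eqref{eq:feas} over $\{T<W<Y_t\}$.
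\end{proof}

The next lemma fits a barrier to an arbitrary convex obstacle. It is proved in the appendix.

\begin{lemma}\label{lem:barrier}
Let $Y$ be convex, zero on $(-\infty,s_0]$ and positive on $(s_0,\infty)$. There is a function $\ell$ on $[s_0,\infty)$ with $\ell(s_0)=0$ and $\ell>0$ elsewhere, such that $\ell$ and $\beta$ are nondecreasing and
\[
Y(s)=\int_{s_0}^\infty w_t(s)\,dt,\qquad s\in\RR .
\]
\end{lemma}

Notice that $\ell$ is Lipschitz with constant $1$. The functions $Z_t:=\int_{s_0}^tw_r\,dr$ satisfy $Z_t\le Y$, with equality on $\{s\le\beta(t)\}$. Read from the bottom up, these contact sets shrink, as a Rost barrier does. The time derivative $w_t$ of $Z_t$ vanishes at the free boundary. Thus $Y-Z_t$ plays the part of the gap between value and gain in \cite{DeA}.

\begin{theorem}\label{thm:cont}
If $(T,u_*)$ is feasible, then $T=0$ on $(-\infty,0]$.
\end{theorem}
\begin{proof}
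Suppose that $s_0:=\inf\{T>0\}<0$. Apply Lemma \ref{lem:barrier} to $Y_\infty$, and put $d(t):=\frac32\ell(t)-t$. Then $d(s_0)=-s_0>0$. Fix $\eta\in(0,-s_0)$.

\step1 Here we find $t_1>\frac32$ with $0\le d(t_1)\le\eta$. For $s\ge\frac32$ we have
\[
\int\big(w_t(s)-\bar w_t(s)\big)\,dt=T(s),
\]
which is nonnegative and bounded. Recall that $w_t$ increases with $\ell(t)$. If $d<0$ for all large $t$, the left-hand side is negative for large $s$. If $d\ge\eta$ for all large $t$, it grows at least like a positive multiple of $s^3$. Both cases are impossible, and $t_1$ exists by continuity.

\step2 Here we define the test system. Take $t_0\in(s_0,0)$ and write $\ell_i:=\ell(t_i)$. For $s_0<t\le t_1$ set
\[
\theta(t):=\exp\Big(\int_t^{t_1}\frac{4\,dr}{\ell(r)}\Big),\qquad \tau(t):=\frac{\theta(t)\,\ell(t)^6}{2592}.
\]
Let $\theta_0:=\theta(t_0)$, and let $Z^{\theta(t)}:=Z_t$ for $t\in[t_0,t_1]$. Put
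\[
P_{t_0}(s):=\frac{\theta_0}{144}\big((t_0-s)^+\wedge\ell_0\big)^4,\qquad q:=P_{t_0}-\theta_0Z_{t_0}.
\]
We have $q\ge0$ because $w_t\le\xi^3/36$ and $\ell$ is nondecreasing. The function $P_t(s):=P(s,Z_t(s))$ satisfies $\partial_tP_t=\theta w_t$. On the window we also have $\partial_t(\theta\xi^4/144)=\theta w_t$. Since $\beta$ is nondecreasing, it follows that
\begin{equation}\label{eq:P}
P_t=\theta(t)\,u_t^2,\qquad P_t''=\theta(t)\,u_t\qquad\text{for $s>\beta(t)$}.
\end{equation}
On the window $\Theta(s,Z_t(s))=\theta(t)$, so there $\sqrt{\Theta P}=\theta u_t$. Define
\begin{align*}
\cE(t):={}&\frac{\theta(t)}2\int(Z_t')^2+\frac12\int_{\theta(t)}^{\theta_0}\!\int\big((Z^\vartheta)'\big)^2ds\,d\vartheta-\int P_t'Z_t'\\
&+\int P_tu_t-\iint_{0<W<Z_t}2\sqrt{\Theta P}\,ds\,dW .
\end{align*}

\step3 Here we prove that $\cE(t_1)\ge0$, by applying \eqref{eq:feas} to $(Y_{t_1},\bar u_{t_1})$. In this step $Y,Z,u,\bar u$ stand for the values at $t_1$. Put $\Psi:=Y-Z$ and $G_t:=(Z_t-Y)^+$.

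Since $d(t_1)\ge0$, we have $\beta(t_1)\le t_1/3$ and $\bar u\le u$. Also $Y=Y_\infty$ for $s\le t_1/3$. Hence $\Psi=0$ for $s\le\beta(t_1)$, and each $G_t$ is supported in $[t_1/3,t_1]$. On that interval $\bar u=u\ge u_t$. Moreover $G_{t_0}=0$.

For a function $h$ of $t$ write $\langle h\rangle:=h(t_1)+\int_1^{\theta_0}h\,d\theta$, where $t$ is regarded as a function of $\theta$. If $h$ is continuous, of bounded variation and zero at $t_0$, then $\langle h\rangle=\int\theta\,dh$. An integration by parts gives
\begin{align*}
F(Z_t)&=\int\Big(\frac12(Z_t')^2-Z_t'Y'+Z_t\bar u\Big)-\int\Big(\frac12(G_t')^2+G_t\bar u\Big),\\
F(+\infty)&=F(Z)-\frac12\int\big((\Psi^+)'\big)^2+\int\Psi^+\bar u .
\end{align*}
We have $q+\langle Z_t\rangle=P_{t_1}$, and $-\int P_{t_1}'\Psi'=\int u\Psi$ by \eqref{eq:P}. So the right-hand side of \eqref{eq:feas} is at most
\begin{align*}
&\Big\langle\frac12\int(Z_t')^2\Big\rangle-\int P_{t_1}'Z'+\int P_{t_1}u+2\int u\Psi^+\\
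&\qquad-\int uG_{t_1}-\Big\langle\frac12\int(G_t')^2\Big\rangle-\Big\langle\int G_t\bar u\Big\rangle .
\end{align*}
For $W>Z(s)$ we have $\sqrt{\Theta P}\ge u$. So the left-hand side of \eqref{eq:feas} is at least
\[
\iint_{0<W<Z}2\sqrt{\Theta P}\,ds\,dW+2\int u\Psi^+-2J,\qquad J:=\int_{t_0}^{t_1}\!\int\theta\,u_t\,\partial_tG_t\,ds\,dt .
\]
It therefore suffices to show that
\begin{equation}\label{eq:J}
J\le\Big\langle\int G_t\bar u\Big\rangle\qquad\text{and}\qquad J\le\int uG_{t_1}+\Big\langle\frac12\int(G_t')^2\Big\rangle .
\end{equation}

The first inequality follows from $u_t\le\bar u$ on $[t_1/3,t_1]$. For the second, we use \eqref{eq:P} and integrate by parts in $t$ and then in $s$:
\[
J=\int uG_{t_1}+\int_{t_0}^{t_1}\theta\int w_t'G_t'\,ds\,dt .
\]
On $\{G_t>0\}$ we have $G_{t+h}-G_t=Z_{t+h}-Z_t$ for $h>0$. Hence
\[
\frac12\int(G_{t+h}')^2-\frac12\int(G_t')^2\ge\int G_t'\,(Z_{t+h}-Z_t)' .
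\]
The maps $t\mapsto G_t$ and $t\mapsto w_t$ are continuous in $H^1$. It follows that $d\big(\frac12\int(G_t')^2\big)\ge\big(\int w_t'G_t'\big)dt$ as measures, and \eqref{eq:J} is proved.

\step4 Here we differentiate $\cE$. Its first two terms together have derivative $\theta\int Z_t'w_t'$. By \eqref{eq:P}, and since $w_t$ vanishes at both ends of the window, the third has derivative $-\theta\int Z_t'w_t'+\theta\int u_tw_t$. The fourth equals $\theta\ell^7/12096$. The last has derivative $-2\theta\int u_tw_t$, and $\int u_tw_t=\ell^6/18144$. Using $\dot\theta=-4\theta/\ell$, we obtain
\begin{equation}\label{eq:dE}
\dot\cE=\theta\ell^6\Big(\frac{7\dot\ell-4}{12096}-\frac1{18144}\Big)=\tau\dot d=\frac\ell4\,\dot\tau\qquad\text{a.e.}
\end{equation}

\step5 Here we prove that $\cE(t_0)\le\ell_0\tau(t_0)/4$. In this step $Z,u,\beta,\xi$ refer to the time $t_0$, and $\mathcal W$ is the window. From \eqref{eq:uw} and the monotonicity of $\ell$ we get $Z'\le\ell_0^3/108$ everywhere, and
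\[
-\frac{\xi^3}{36}\Big(1-\frac\xi{\ell_0}\Big)\le Z'\le\frac{\xi^3}{108}\qquad\text{on $\mathcal W$.}
\]
Bounding $(Z')^2$ by the sum of the squares of these two expressions gives $\frac12\int_{\mathcal W}(Z')^2\le5\ell_0^7/653184$. For $s<\beta$ the function $Z=Y_\infty$ is nondecreasing, so $\frac12\int_{-\infty}^\beta(Z')^2\le Z(\beta)\ell_0^3/216$. Next,
\[
-\int P_{t_0}'Z'=\theta_0\Big(\int uZ-\frac{\ell_0^3}{36}Z(\beta)\Big).
\]
For $s\in\mathcal W$ and $0<W<Z(s)$, concavity gives $\sqrt{\Theta P}=\theta_0\sqrt{u^2-Z+W}\ge\theta_0uW/Z$. So the double integral in $\cE(t_0)$ is at least $\theta_0\int uZ$. Adding up,
\[
\cE(t_0)\le\theta_0\ell_0^7\Big(\frac5{653184}+\frac1{12096}\Big)\le\frac{\theta_0\ell_0^7}{10368}=\frac{\ell_0\tau(t_0)}4 .
\]

\step6 Put $\hat\tau:=\tau/\tau(t_1)$. Steps 3--5 and an integration by parts show that
\begin{equation}\label{eq:mean}
\int_{t_0}^{t_1}\hat\tau\,d\ell\le\ell_1\qquad\text{for every $t_0\in(s_0,0)$.}
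\end{equation}
By \eqref{eq:dE} we have $4\dot d=\ell\,(\log\hat\tau)^{\displaystyle\cdot}$. Using $\log\hat\tau\le\hat\tau-1$ and \eqref{eq:mean}, we find
\[
4\big(d(t_1)-d(t_0)\big)=-\ell_0\log\hat\tau(t_0)-\int_{t_0}^{t_1}\log\hat\tau\,d\ell\ge-\ell_0\big(1+\log\hat\tau(t_0)\big).
\]
The integral $\int d\ell/\ell$ diverges at $s_0$. So \eqref{eq:mean} provides a sequence $t_0\downarrow s_0$ along which $\hat\tau(t_0)\le1/\ell_0$. In the limit we obtain $d(t_1)\ge-s_0>\eta$, which contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
Suppose the theorem is false. By Lemma \ref{lem:tip} there is then a sequence of stacks with $D/N\to\frac34-s_0$ for some $s_0<0$. Proposition \ref{prop:lim} now contradicts Theorem \ref{thm:cont}.
\end{proof}

\section{The construction}\label{sec:low}

We return to the original units. All forces will act at the \emph{sites} $i/3$, which we label by $i\in\mathbb Z$. A \emph{brick} is a set of sites $\{2m,\dots,2m+3\}$. We identify it with the block whose span joins its first and last site. A \emph{layer} is a finite set of disjoint bricks, and a \emph{load} is a nonnegative function on the sites.

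A layer \emph{carries} $\mu$ to $\mu'$ if both loads are supported on the layer and, on each brick, $\mu'$ has the mass and moment of $\mu$ plus a unit mass at the centre. Consider a sequence of layers, listed from the top down, which starts from the zero load and in which each layer carries the load delivered by the previous one. This is a balanced stack on any table that lies under its last layer. The number of blocks equals the mass of the final load.

Fix $L\ge2$ and divide the sites into \emph{cells} $\{4Lj,\dots,4L(j+1)-1\}$. Their centres $x_j$ have spacing $\Lambda:=4L/3$. The \emph{column state} $f=(f_j)$ is the load which spreads $f_j$ uniformly over the middle brick of cell $j$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:ops}
Let $L\ge2$ and $\lambda\in(0,1)$. There is $K=K(L,\lambda)$ with the following property. Fix $H\in\mathbb N$ and $\eps,C_1>0$, and let $N$ be large enough. Let $f$ be a column state supported on a range of consecutive cells, on which $\lambda\le f_j/N^2\le1/\lambda$.
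\begin{itemize}
\item[(i)] Let $I$ be a subrange of at least three cells. Let $\omega_j$ vanish outside $I$ and at its two end cells, and suppose that
\[
|\omega_{j+1}-\omega_j|\le C_1N,\qquad 0\le\omega_j\le(1-\eps)\frac{Hf_j}{9\Lambda}.
\]
Then there are layers which carry $f$ to the column state
\[
f_j+\sigma_j-\frac{\omega_{j+1}-2\omega_j+\omega_{j-1}}\Lambda,
\]
where $|\sigma_j-LH\one_I(j)|\le C_0(H+LK)$ and $C_0$ is an absolute constant.
\item[(ii)] Let $j$ be the last cell, and suppose that $f_{j-2}-f_j\ge\lambda N^2$. Then there are layers which empty cell $j$, add $2f_j$ to cell $j-1$ and subtract $f_j$ from cell $j-2$. In addition they add to each remaining cell $i$ an amount $\sigma_i$ which is bounded in terms of $L$ and $\lambda$.
\end{itemize}
The layers and the numbers $\sigma$ do not depend on the values of $f$ or $\omega$.
\end{lemma}

We call operation (i) a \emph{slot} and operation (ii) a \emph{fold}.

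\begin{proof}[Proof of Theorem \ref{thm:low}]
\step1 Here we describe the macroscopic shape. Let $A,a,b$ depend on a time $r$, which runs downwards. Put $\ell:=b-a$ and $\xi:=(x-a)^+$, and for $x\le b$ define
\[
u:=\frac{A\xi^2}{c},\qquad \rho:=\frac{\xi(\ell-\xi)}{c},\qquad w:=c\rho u .
\]
Write $u_b:=A\ell^2/c$. For $\eta\ge0$ consider the system
\[
\dot A=12A-1,\qquad \dot a=\Big(3-\frac1{2A}\Big)\ell,\qquad \dot b=-\frac{u_b}{u_b+\eta}\,\ell .
\]
A direct computation shows that
\begin{equation}\label{eq:macro}
\partial_ru=\rho-w''\quad\text{for $x<b$},\qquad |w'(b)|=(u_b+\eta)|\dot b| .
\end{equation}
For $\eta=0$, and with $z:=e^{12r}$, one solution has $A=(1+z)/12$ and $\ell=z^{1/6}(1+z)^{-1/2}$. For this solution
\[
\int_a^bu=\frac3{16}\Big(\frac z{1+z}\Big)^{1/2}<\frac3{16},\qquad
\int_\RR|\dot b|\,dr=\frac1{12}\int_0^\infty\frac{z^{-5/6}\,dz}{\sqrt{1+z}}=\frac{\mathrm B(\frac16,\frac13)}{12}.
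\]
Fix a long interval $[r_-,r_+]$. For small $\eta>0$, the solution with the same data at $r_-$ stays close to this one on the interval, and has $\ell>0$. Fix such an $\eta$. Fix also $R$, independent of $\eta$, such that $a>1-R$ throughout.

\step2 Here we list the layers. We use integers $L,M,H$, chosen below, and a large parameter $N$. Put $\gamma:=3MH/(8\max\rho)$ and $r_k:=r_-+k\gamma N^{-2}$, as long as $r_k\le r_+$. In \emph{period} $k$ we use the cells with $-RN\le x_j\le b(r_k)N$, and we call the last of them $j(k)$. At the top of the stack each cell receives a tower of $f_j(0)$ middle bricks.

Let $\rho_k$ and $w_k$ be defined as $\rho$ and $w$ at time $r_k$, with $\ell$ replaced by $x_{j(k)}/N-a(r_k)$. They vanish at $x_{j(k)}/N$. Period $k$ consists of $M$ slots. For $m=1,\dots,M$ the $m$-th slot has
\[
\omega_{m,j}:=\frac H9N^2\,u(r_k,x_j/N)\,\varphi_{m,j},\qquad
\varphi_{m,j}:=\Big(\frac{4\gamma}{3H}\rho_k(x_j/N)-m+1\Big)^+\wedge1 .
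\]
Its range $I$ consists of the cells with $\varphi_{m,j}>0$ and one more cell on each side. These cells are consecutive, since $\rho_k$ is concave on its support. A slot with $\varphi_{m,\cdot}\equiv0$ is omitted. If $j(k+1)<j(k)$, the period ends with a fold.

\step3 Here we compute the loads given by the formulae of Lemma \ref{lem:ops}. Its hypotheses are checked in Step 4. Put $g_j:=f_j/(\Lambda N^2)$. Since $c=\frac19\cdot\frac43$, we have
\[
\sum_m\omega_{m,j}=\gamma N^2w_k(x_j/N).
\]
The number of slots whose range contains $j$ differs from $4\gamma\rho_k(x_j/N)/(3H)$ by at most $2$. So the numbers $\sigma_j$ of the slots of one period add up to $\gamma\Lambda\rho_k(x_j/N)$, with an error of at most $C\gamma\Lambda e$. Here $e:=L^{-1}+M^{-1}+K/H$, and $C$ depends only on $\max\rho$.

By \eqref{eq:macro}, the slots of period $k$ therefore change $g_j$, for $j<j(k)$, by
\[
\gamma N^{-2}\big(\partial_ru(r_k,x_j/N)+\mathrm{error}\big),\qquad|\mathrm{error}|\le Ce+o(1).
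\]
The last cell loses $\gamma N(|w'(b)|+o(1))$ of its load in each period. Except at the very beginning and end, a cell remains the last one for $(1+o(1))\Lambda N/(\gamma|\dot b|)$ periods. By \eqref{eq:macro}, $g_j$ decreases during this time by $u_b+\eta+o(1)$. There are $O(N)$ folds, so their terms $\sigma$ change each $g_j$ by $o(1)$ in total.

We choose $L$ and $M$ large. Next we choose $\lambda$ such that $[\Lambda\eta/8,\Lambda(\max u+2\eta)]\subset[\lambda,1/\lambda]$, which determines $K$. Finally we choose $H$ large. In this way we make $Ce\,(r_+-r_-)<\eta/32$.

\step4 Here we choose the towers. Write $g_j(0)=u(r_-,x_j/N)+v_j$. For the cells which are never folded, take $v_j=\eta+o(1)$. For the others, in decreasing order of $j$, choose the integer $f_j(0)$ so that $g_j=\eta/4+o(1)$ just before cell $j$ is folded.

A typical cell loses $\eta/4+o(1)$ at the fold of cell $j+2$ and gains $\eta/2+o(1)$ at the fold of cell $j+1$. It then loses $u_b+\eta+o(1)$. By Step 3 this forces $|v_j-\eta|\le\eta/32+o(1)$. There are two exceptions. Cell $j(0)-1$ misses the first loss, so the same estimate holds with $3\eta/4$ in place of $\eta$. Cell $j(0)$ is the last one from the start, and its load decreases to $\eta/4$.

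Consequently, for large $N$ and at all times,
\[
u+\frac\eta2\le g_j\le u+2\eta\quad\text{for $j<j(k)$},\qquad \frac\eta8\le g_{j(k)}\le\max u+2\eta,
\]
where $u$ is evaluated at $(r_k,x_j/N)$. Before each fold we also have $g_{j-2}-g_j\ge\eta/8$. Since $\omega_{m,j}\le\frac H9N^2u$ and $\omega_{m,j(k)}=0$, all the hypotheses of Lemma \ref{lem:ops} hold, with some $\eps>0$ and $C_1$ independent of $N$. Hence the layers form a balanced stack.

\step5 Place the edge of the table at the right end of the last layer. The overhang is $(b(r_-)-b(r_+))N+O(1)$. The number of blocks is the final load, which is at most
\[
N^3\Big(\int_a^bu(r_+,x)\,dx+2\eta\big(R+b(r_+)\big)+o(1)\Big).
\]
Recall that $D(n)$ is nondecreasing. Let $N\to\infty$, then $\eta\to0$, and then $r_\pm\to\pm\infty$. We obtain
\[
\liminf_{n\to\infty}\frac{D(n)}{n^{1/3}}\ge\Big(\frac{16}3\Big)^{1/3}\frac{\mathrm B(\frac16,\frac13)}{12},
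\]
which is the constant in the statement.
\end{proof}

\begin{remark}
The constant $4/27$ appears in both proofs, and the loads of Step 1 above approach the shape \eqref{eq:uw} near the tip. The two arguments part at the table. The upper bound is granted the spread out load $u_*$ at no cost, whereas the construction has to produce it from a point load. We expect that neither treatment of this phase is optimal, and hence that the true constant lies strictly between our bounds.
\end{remark}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:barrier}]
We look for the length of the window as a function of its left end. Let $\lambda:[s_0,\infty)\to[0,\infty)$ be nondecreasing. Put
\[
\beta(t):=\inf\{s\ge s_0:s+\lambda(s)\ge t\},\qquad \ell(t):=t-\beta(t).
\]
Both functions are nondecreasing. If $\lambda$ is continuous at $s$, then $s$ lies in the window exactly when $s<t<s+\lambda(s)$. For these times $t-s<\ell(t)\le\lambda(s)$. Hence
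\[
R_\lambda(s):=\frac13\int_0^{\lambda(s)}\xi^2\Big(\frac1{\ell(s+\xi)}-\frac1{\lambda(s)}\Big)d\xi\in\Big[0,\frac{\lambda(s)^2}{18}\Big].
\]
Extend $\lambda$ by zero to the left of $s_0$. Since $dt=d\beta+d\ell$, the image of $\ell^2dt$ under $\beta$ is $\lambda^2ds+\frac13d(\lambda^3)$. Integrating \eqref{eq:w2} in time, we obtain
\[
\Big(\int_{s_0}^\infty w_t\,dt\Big)''=\frac{d(\lambda^3)}{108}-R_\lambda\,ds .
\]
It therefore suffices to find a fixed point of the map
\[
\lambda\longmapsto\Big(108\,Y'(s)+108\int_{s_0}^sR_\lambda\Big)^{1/3}.
\]
Let $\bar\lambda(s):=(108\,Y'(s))^{1/3}+2(s-s_0)$. As $Y'$ is nondecreasing, $108Y'+6\int_{s_0}^s\bar\lambda^2\le\bar\lambda^3$. So the map preserves the set of nondecreasing functions with $0\le\lambda\le\bar\lambda$. This set is convex and compact in $L^1_{\rm loc}$.

If $\lambda_i\to\lambda$ in this set, the corresponding functions $\ell_i$ converge locally uniformly. Then $R_{\lambda_i}\to R_\lambda$ a.e.\ by dominated convergence, so the map is continuous. The Schauder--Tychonoff theorem gives a fixed point. It satisfies $\lambda^3\ge108Y'>0$ on $(s_0,\infty)$, whence $\ell>0$ there.
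\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ops}]
Below, $J$ denotes an interval of sites which is a union of pairs $\{2m,2m+1\}$. There are two types of bricks, according to the parity of $m$. The bricks of one type which meet $J$ form a layer. We call a load \emph{regular} on $J$ if it is supported there and its values lie in $[\lambda'N^2,N^2/\lambda']$, with $\lambda'>0$ depending only on $L$ and $\lambda$.

\step1 Here we construct walls. The \emph{$p$-wall} on $J$ consists of $p\ge2$ such layers of alternating type. We record the weight of a brick inside $J$ as $\frac14$ on each of its sites. For a brick which sticks out of $J$, we record $\frac32$ on the end site of $J$ and $-\frac12$ on the next site, which gives the correct mass and moment. Let $\varsigma_k$ be the recorded weight of the first $k$ layers.

Let $\mu,\mu'$ be loads on $J$ such that $\mu+\varsigma_p-\mu'$ has zero mass and moment. This function is then the second difference $\Delta\psi$ of a function $\psi$ which vanishes outside $J$ and at its end sites. Put $h:=\psi/(p-1)$. We claim that the wall carries $\mu$ to $\mu'$ provided that
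\begin{equation}\label{eq:wall}
|h(i)|+\max_\pm|h(i\pm1)-h(i)|+2p\le\mu(i)\wedge\mu'(i)\qquad\text{for all $i\in J$.}
\end{equation}
Let $S_k$ be the set of the two middle sites of all bricks of the type used in layer $k$. The sets $S_k$ and $S_{k+1}$ are complementary. For $1\le k<p$, take as the load below layer $k$ the function
\[
\mu+\varsigma_k-(k-1)\Delta h-\Delta(h\one_{S_k}).
\]
Across layer $k$ the load changes by the recorded weights and by a multiple of $\Delta(h\one_{S_k})$. The latter has zero mass and moment on each brick. The function $\mu-(k-1)\Delta h$ is a convex combination of $\mu$ and $\mu'-\varsigma_p$. Each site has exactly one neighbour in $S_k$, so $|\Delta(h\one_{S_k})(i)|$ is bounded by the first two terms of \eqref{eq:wall}. Thus all the loads are nonnegative, which proves the claim.

\step2 Here we change the support. Let $\mu$ be regular on $J$. Take a layer of the kind just described, and an interval $J'\supset J$ which it covers. On each brick, the barycentre of $\mu$ lies between the extreme sites of the brick in $J$, at a distance from them which is bounded below. For large $N$ this remains true after the unit weight is added or subtracted. So the layer carries $\mu$ to a load regular on $J'$, and it also carries some load regular on $J'$ to $\mu$.

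Apply this to centred layers of $2,3,\dots,L$ bricks in one cell. We obtain a \emph{fan}, which carries a column to a regular load on the whole cell. The same layers in the opposite order form an \emph{inverse fan}, which carries some regular load on the cell to a prescribed column. Fans stay inside their cell, and their weights are symmetric about its centre.

\step3 Here we prove (i). The cells outside $I$ keep their middle bricks throughout. On $I$ we use, from the top down, fans, a $p$-wall, an $(H+1)$-wall, a second $p$-wall and inverse fans. The walls stick out by at most two sites, so they do not meet the neighbouring columns.

We define $\sigma_j$ by moving the recorded weights of cell $j$ to its centre. The weights recorded at the two ends of $I$ are instead shared, with signs, between the two nearest centres, so as to preserve mass and moment. This gives the stated bound on $\sigma_j$. The final state $f'$ is then as in the statement, and $f'-f=O(N)$.

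Let $\mu$ equal $f_j/(4L)$ on cell $j$, plus the weight of the fan spread uniformly on the cell, plus the recorded weights of the first wall. Let $\mu'$ equal $f'_j/(4L)$, minus the corresponding weights of the last wall and the inverse fan. For the first and the last wall, $\Delta\psi$ has zero mass and moment on every cell. Hence $|\psi|\le C(L,\lambda)N^2$, and \eqref{eq:wall} holds for some $p=p(L,\lambda)$.

For the middle wall, which has to carry $\mu$ to $\mu'$, we have $\psi=3\omega_j+O(N)$ on cell $j$. The left-hand side of \eqref{eq:wall} is therefore at most
\[
\frac{3\omega_j}H+O(N)\le(1-\eps)\frac{f_j}{4L}+O(N),
\]
and the right-hand side is $f_j/(4L)+O(N)$. So \eqref{eq:wall} holds for large $N$.

\step4 Here we prove (ii). All but the last three cells keep their middle bricks. On those three cells we use fans and a $p$-wall. Next come $2L$ layers, each of which shortens the support by one pair at the right end. We finish with inverse fans on the two remaining cells.

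Conservation of mass and moment determines the final loads of these two cells, and they have the stated form. Working upwards from them with Step 2, we find a regular load on the three cells which the lower layers carry to the final state. The fans at the top also deliver a regular load. By Step 1 the wall joins the two, for some $p=p(L,\lambda)$.
\end{proof}

\end{document}
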